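\documentclass[prl,onecolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\HH}{\mathbb H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Eigenvalues and All-Order Spectral Distribution of Randomly Segmented quasi-Toeplitz Matrices: Random Rouse block copolymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the randomly segmented tridiagonal quasi-Toeplitz (rstq-T) matrix, which governs a Rouse chain of $N$ beads divided into $m$ segments of random friction. Its eigenvalues are located by an explicit sum of arcsine laws, one for each segment and one for each junction. For long segments, and away from the slowest modes, the error is $O(\sqrt{m\log N})$ levels, against $O(m)$ for the leading Szeg\H{o} law. We also compute the variance of this error. The spectral density is a bulk term plus a junction term of order $1/n$, where $n$ is the segment length, and both have closed forms. For smooth friction laws that vanish rapidly at zero, the remainder is smaller than every power of $1/n$. For any banded Toeplitz connectivity in $D$ dimensions, the expansion stops at $n^{-D}$. These results correct and sharpen those of Ashwin (2022).
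\end{abstract}
\maketitle

Few disordered systems have a spectrum that can be written down. Dyson~\cite{Dyson} and Schmidt~\cite{Schmidt} reduced the random harmonic chain to a functional equation, which has since been solved for special distributions~\cite{Lloyd,Nieu,Forrester}. For general distributions there are expansions near zero frequency or near a critical energy~\cite{Matsuda,JSS,LWZ}, and there are approximate formulas~\cite{BT}. Individual eigenvalues of a given sample are harder still to obtain.

Toeplitz structure makes more possible. Banchi and Vaia~\cite{Banchi} described nearly uniform tridiagonal matrices by a phase shift. When the entries are constant on long stretches, the Kac--Murdock--Szeg\H{o} theorem~\cite{KMS} gives the leading spectral distribution as a mixture of homogeneous ones. The quasiclassical treatment of random long blocks~\cite{Deych} works at the same order. Bourget and McMillen~\cite{BM} found the contribution of a jump to the determinant, but only outside the spectrum and for a fixed number of jumps. Inside the spectrum, waves are reflected repeatedly between the junctions. This is usually handled by assuming that the phases are random and uniform~\cite{ATAF,BerryKlein}.

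Ashwin~\cite{Ashwin} introduced the rstq-T class and proposed an exact formula for its eigenvalues. He also obtained the mixture formula for the spectral distribution and concluded that the junctions do not affect it as $N\to\infty$. We show below that the eigenvalue formula fails already for two segments, and that the junctions contribute at order $1/n$ however long the chain is. In this Letter we give a corrected eigenvalue formula with a proved error, and we determine the spectral density pointwise, to all orders in $1/n$. To our knowledge, only the leading term was known inside the spectrum. The main step is to continue a single friction coefficient into the complex plane, where it damps the repeated reflections. Complex shifts of the disorder go back to Refs.~\cite{Lloyd,CFS}. Here the disorder need not be Cauchy, analytic or strong.

The physical setting is a polymer whose segments lie in different environments, such as chromatin in the heterogeneous nucleus~\cite{Ashwin,AshPNAS}. The eigenvalues are the relaxation rates of the modes. Diblock and triblock chains were treated through secular equations in the 1970s~\cite{Stockmayer,Wang}. Recent work~\cite{Dey} stresses that one mode can oscillate in a block of low friction and decay in its neighbor. Junctions of exactly this kind produce our correction.

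The chain has $m$ segments. Segment $j$ has $n_j\ge2$ beads and friction $\xi_j>0$. Put $N_j=n_1+\dots+n_j$, $N=N_m$ and $n=\min_jn_j$. With unit springs, the Langevin equation is $\dot{\bf R}=-{\bf MR}+\text{noise}$, where
\begin{equation}
{\bf M}={\bf\Xi}^{-1}{\bf L},\qquad [{\bf L}]_{xy}=2\delta_{xy}-\delta_{|x-y|,1},
\end{equation}
and ${\bf\Xi}$ is the diagonal matrix of bead frictions. The eigenvalues $0<\lambda_1<\dots<\lambda_N$ are simple. Let $\cN(\lambda)$ count those that are at most $\lambda$. By Sylvester's law of inertia, $\cN(\lambda)$ is the number of nonpositive eigenvalues of ${\bf L}-\lambda{\bf\Xi}$. Closing the chain into a ring or freeing its ends therefore changes $\cN$ by at most $2$.

Segment $j$ has the band $[0,b_j]$, with $b_j=4/\xi_j$. We set $b_0=b_{m+1}=0$. The arcsine distribution function on $[b',b]$ is
\begin{equation}
A_{b',b}(\lambda)=A_{b,b'}(\lambda)=\frac2\pi\arcsin\sqrt{\frac{\lambda-b'}{b-b'}},\qquad b'<\lambda<b,
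\end{equation}
continued by $0$ below and $1$ above. It is a unit step if $b=b'$.

For $v$ in the upper half-plane $\HH$, define $k$ and $z$ by
\begin{equation}
v=4\sin^2(k/2)=2-z-z^{-1},\qquad z=e^{ik},\qquad 0<\re k<\pi,\quad\im k>0 .
\end{equation}
Let $k_j,z_j$ be the boundary values at $v_j=\lambda\xi_j$, and put $z_0=z_{m+1}=0$. If $\lambda<b_j$, then $k_j$ is real and the segment is {\it propagating}. If $\lambda>b_j$, then $z_j\in(-1,0]$ and it is {\it evanescent}. In both cases $\re k_j=\pi A_{0,b_j}(\lambda)$.

In probabilistic statements, the $\xi_j$ are independent copies of $\xi$, and $\log\xi$ has a density $h$ and a finite first moment. Averages are written $\langle\cdot\rangle$. The law has {\it type} $(\ell,a)$ if the $\ell$th distributional derivative of $h$ is a finite measure and ${\rm Prob}(\xi<x)\le Cx^a$, where $\ell\ge1$ and $a>0$. The value $\infty$ means that the condition holds for every finite value. We put
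\begin{equation}
\gamma_*=\Big(\frac1\ell+\frac1{2a}\Big)^{-1},\qquad \nu=\nu(\lambda)=n\min(1,\sqrt\lambda).
\end{equation}
For the laws of Ref.~\cite{Ashwin}, uniform on $(0,1)$ and $\chi^2(d)$, we have $\gamma_*=2/3$ and $\gamma_*=d$. Log-normal frictions, gamma-distributed mobilities $1/\xi$, and smooth densities with compact support in $(0,\infty)$ all have $\gamma_*=\infty$. Constants $c,C$ never depend on $m$ or on the $n_j$.

{\it{\bf Case $m=1$:}} The eigenvalues are $\lambda_p=b_1\sin^2[p\pi/(2n_1+2)]$. We write this classical formula as
\begin{equation}\label{one}
(n_1+1)A_{0,b_1}(\lambda_p)-\tfrac12=p-\tfrac12 .
\end{equation}

{\it{\bf Case $m=2$:}} The theorem of Ref.~\cite{Ashwin} uses one wave number for both segments. Its quantization condition is
\[
\mathcal U_{n_1}\mathcal U_{n_2}-(\xi_2/\xi_1)\,\mathcal U_{n_1-1}\mathcal U_{n_2-1}=0,\qquad \mathcal U_l=\frac{\sin(l+1)k}{\sin k},
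\]
and its $p$th eigenvalue is $2-2\cos k_p$ divided by the friction of bead $p$. The left side is monic in $2\cos k$. Evaluating it at $k=0$ would give
\[
\det{\bf\Xi}\,\det{\bf M}=(n_1+1)(n_2+1)-(\xi_2/\xi_1)n_1n_2 .
\]
The true value is $\det{\bf L}=n_1+n_2+1$. These agree only if $\xi_1=\xi_2$, so each segment must keep its own wave number.

A wave $z^{-x}$ that enters a segment with parameter $z'$ has its amplitude multiplied by $(z^{-1}-z')/(z'^{-1}-z')$. Up to normalization, this is the jump factor of Ref.~\cite{BM}. Inside the spectrum we need the associated symmetric phase. For $\lambda\ne b,b'$ it is
\begin{equation}\label{junction}
\tfrac12\arg(1-z^2)+\tfrac12\arg(1-z'^2)-\arg(1-zz')
=\frac\pi2A_{b,b'}(\lambda)-\frac\pi4\big({\bf1}_{b\le\lambda}+{\bf1}_{b'\le\lambda}\big).
\end{equation}
To check this, use $\arg(1-e^{2ik})=k-\pi/2$. Both sides vanish if both segments propagate or both are evanescent. Suppose $b'<\lambda<b$, and write $z'=-e^{-\kappa}$, with $\kappa=\infty$ if $b'=0$. Then
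\[
\arg(1-zz')=\frac k2-\arctan\Big(\tanh\frac\kappa2\,\tan\frac k2\Big),\qquad
\tanh^2\frac\kappa2=\frac{\lambda-b'}{\lambda},\qquad \tan^2\frac k2=\frac{\lambda}{b-\lambda},
\]
which gives (\ref{junction}). Weights $-1/4$ at band edges are familiar from the theory of isolated surfaces and interfaces~\cite{Boudouti}.

{\it{\bf Case $m$:}} The two cases suggest adding one term for each segment and one for each junction, with the ends counted as junctions:
\begin{equation}\label{Phi}
\Phi(\lambda)=\sum_{j=1}^mn_jA_{0,b_j}(\lambda)+\frac12\sum_{j=0}^m\big[A_{b_j,b_{j+1}}(\lambda)-{\bf1}_{b_j\le\lambda}\big].
\end{equation}
For $m=1$ and $\lambda<b_1$, this is the left side of (\ref{one}). To describe the remainder, let $T_v(s)=1/(2-v-s)$ and define
\begin{gather}
s_0=0,\qquad s_j=T_{v_j}^{\,n_j}(s_{j-1}),\qquad
\alpha_j(s)=\arg(s-z_j^{-1})\in[0,\pi],\qquad\alpha_{m+1}=0,\nonumber\\
\phi_j=(\alpha_j-\alpha_{j+1})(s_j)-(\alpha_j-\alpha_{j+1})(z_j).\label{phi}
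\end{gather}
Thus $|\phi_j|\le2\pi$, and $\phi_j$ depends only on $\xi_1,\dots,\xi_{j+1}$.

\begin{theorem}\label{T1}
(i) For every realization and all but finitely many $\lambda>0$,
\begin{equation}\label{exact}
\cN(\lambda)=\Phi(\lambda)+\frac1\pi\sum_{j=1}^m\phi_j .
\end{equation}
(ii) There is a bounded nonincreasing function $\eta$, depending only on $h$, with $\eta(\nu)\to0$ as $\nu\to\infty$, such that with probability at least $1-CN^{-2}$,
\begin{equation}\label{rigid}
|\Phi(\lambda_p)-p|\le C\sqrt{m\log N}+m\,\eta(\nu(\lambda_p))\qquad\text{for all }p=1,\dots,N.
\end{equation}
On the same event, the corresponding bound holds for $|\Phi(\lambda)-\cN(\lambda)|$ at every $\lambda>0$. For a law of type $(\ell,a)$, $\eta(\nu)=O(\nu^{-\gamma})$ for every $\gamma<\gamma_*$.

(iii) Fix $\lambda>0$, and let $b,b'$ be independent copies of $4/\xi$. As $m,n\to\infty$,
\begin{equation}\label{var}
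\frac{{\rm Var}[\cN(\lambda)-\Phi(\lambda)]}m\longrightarrow\frac1{2\pi^2}\big\langle{\bf1}_{b>\lambda}\,{\rm Li}_2(|r|^2)\big\rangle,\qquad
|r|=\left|\frac{\sqrt{b-\lambda}-\sqrt{b'-\lambda}}{\sqrt{b-\lambda}+\sqrt{b'-\lambda}}\right|.
\end{equation}
Here ${\rm Li}_2(x)=\sum_{l\ge1}x^l/l^2$, and $|r|=1$ when $b'<\lambda<b$.
\end{theorem}

Cutting the chain at its junctions gives only the first sum in (\ref{Phi}), with error $O(m)$. By contrast, suppose $\gamma_*=\infty$ and $\nu\ge m^\epsilon$ for a fixed $\epsilon>0$. Then a solution of the explicit equation $\Phi(\lambda)=p-\frac12$ lies within $O(\sqrt{m\log N})$ levels of $\lambda_p$. Part (iii) shows that $\sqrt m$ is the true order of the fluctuations of $\cN-\Phi$.

We first prove (i), which is a segment-by-segment form of Schmidt's phase method~\cite{Schmidt}. Let the $v_j$ be arbitrary points of $\HH$, and let ${\bf V}$ be diagonal and equal to $v_j$ on segment $j$. The leading minors $\psi_x$ of ${\bf L}-{\bf V}$ satisfy $\psi_x=(2-v_j)\psi_{x-1}-\psi_{x-2}$ in segment $j$, with $\psi_0=1$ and $\psi_{-1}=0$. Hence $s_j=\psi_{N_j-1}/\psi_{N_j}$, and each step in segment $j$ multiplies $\psi_x-z_j\psi_{x-1}$ by $z_j^{-1}$. Therefore
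\[
\det({\bf L}-{\bf V})=\prod_{j=1}^mz_j^{-n_j}\,\frac{s_{j-1}-z_j^{-1}}{s_j-z_j^{-1}} .
\]
The eigenvalues of ${\bf L}-{\bf V}$ lie in the lower half-plane. The numerator and denominator of each fraction lie in $\HH$. With the principal logarithm,
\begin{equation}\label{phase}
-\im\Tr\log({\bf L}-{\bf V})=\sum_{j=1}^m\big[n_j\re k_j+\alpha_j(s_j)-\alpha_j(s_{j-1})\big].
\end{equation}
Indeed, both sides are continuous on $\HH^m$ and agree modulo $2\pi$. Both tend to $0$ when the $v_j$ approach negative reals, where $0\le s_j<1$ and $z_j^{-1}>1$.

Now let $v_j\to\lambda\xi_j$. We exclude the finitely many $\lambda$ at which some $s_j$ is infinite or one of the arguments is undefined. The left side of (\ref{phase}) tends to $\pi\cN(\lambda)$. Replacing every $s_j$ by $z_j$ lowers the right side by $\sum_j\phi_j$. Since
\[
\alpha_j(z_j)-\alpha_j(z_{j-1})=\arg(1-z_j^2)-\arg(1-z_{j-1}z_j),
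\]
Eq.~(\ref{junction}) shows that what remains is $\pi\Phi(\lambda)$. This proves (i).

The next two lemmas show that averaging over $\xi_j$ alone almost annihilates $\phi_j$.

\begin{lemma}\label{L1}
Let $H(v,s)$ be pluriharmonic on $\HH^2$ with $|H|\le1$, and fix $s\in\HH$. With $v=\lambda e^w$, the function
\[
F(w)=H(v,T_v^{\,n_j}s)-H(v,z(v))
\]
is harmonic in the strip $0<\im w<\pi$. For absolute constants $c_0,C_0>0$, it satisfies
\begin{equation}\label{class}
|F|\le2,\qquad |F(w+i\theta)|\le C_0\theta^{-2}e^{-c_0\nu\theta\min(1,e^{w/2})}\quad(w\in\mathbb R,\ 0<\theta\le1).
\end{equation}
\end{lemma}

\begin{proof}
Both $T_v^{\,n_j}s$ and $z(v)$ are holomorphic maps from $\HH$ to $\HH$, so $F$ is harmonic. Let $\arg v=\theta\le1$, $\zeta=1/z$ and $\vartheta=-\arg(\zeta-1)$. Then $0<\re k<\vartheta<\pi$. From $v=-(\zeta-1)^2/\zeta$ we get $\theta=\pi-2\vartheta+\re k$, so $(\pi-\theta)/2\le\vartheta\le\pi-\theta$. As $|\zeta-z|\le2|\zeta-1|$,
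\[
\Gamma:=\frac{|\zeta-z|}{|\im\zeta|}\le\frac2{\sin\vartheta}\le\frac C\theta .
\]
The function $B(s)=(s-z)/(s-\zeta)$ satisfies $B(T_vs)=z^2B(s)$, and $|B|\le1+\Gamma$ on $\HH$. Put $s'=T_v^{\,n_j}s$ and $\beta=B(s')=z^{2n_j}B(s)$. If $|\beta|\le\frac12$, then
\[
\frac{|s'-z|}{\im z}=\frac{|\beta|\,\Gamma}{|z|^2|1-\beta|}\le2\Gamma(1+\Gamma)|z|^{2n_j-2}\le C\theta^{-2}e^{-n\im k}.
\]
The gradient estimate for bounded harmonic functions now gives $|F|\le C\theta^{-2}e^{-n\im k}$. If $|\beta|>\frac12$, this bound follows from $|F|\le2$. Finally,
\[
|v|^{1/2}\sin(\theta/2)=\im[2\sin(k/2)]\le2\sinh(\im k/2),
\]
so $\im k\ge c\,\theta\min(1,|v|^{1/2})$.
\end{proof}

For $f\in L^1(\mathbb R)$, let $\eta_f(\nu)$ be the supremum of $|\int f(w)F(w+i0)\,dw|$ over all harmonic $F$ on the strip that satisfy (\ref{class}). It is nonincreasing in $\nu$. As a function of $f$ it is a seminorm, bounded by $2\|f\|_1$.

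\begin{lemma}\label{L2}
As $\nu\to\infty$, $\eta_f(\nu)\to0$, uniformly for $f$ in compact subsets of $L^1$. For a law of type $(\ell,a)$, $\eta_h(\nu)=O(\nu^{-\gamma})$ for every $\gamma<\gamma_*$. If $\ell=\infty$, the same holds with any derivative of $h$ in place of $h$.
\end{lemma}

\begin{proof}
Choose an even $\rho$ whose Fourier transform is smooth, compactly supported and equal to $1$ near $0$. It is entire, and $\tilde\rho(w)=\rho(w+i)+\rho(w-i)$ is a Schwartz function. For $\delta\le\frac12$ write $\rho_\delta(w)=\delta^{-1}\rho(w/\delta)$, and put $F_\theta(w)=F(w+i\theta)$.

The function $u(w,\theta)=(\rho_\delta*F_\theta)(w)$ is harmonic, and entire in $w$. For $|\theta|<\delta$,
\[
u(w,\delta+\theta)+u(w,\delta-\theta)=u(w+i\theta,\delta)+u(w-i\theta,\delta),
\]
because both sides are harmonic, even in $\theta$, and equal at $\theta=0$. Letting $\theta\uparrow\delta$ gives
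\[
\rho_\delta*F_0=\tilde\rho_\delta*F_\delta-\rho_\delta*F_{2\delta}.
\]
Let $0<t\le1$. For $w\ge1+2\log t$, apply (\ref{class}) within distance $1$ of $w$. Beyond that distance the kernels have mass $O(\delta^J)$ for every $J$. For smaller $w$ use $|\rho_\delta*F_0|\le C$. This yields
\[
\eta_f(\nu)\le2\|f-\rho_\delta*f\|_1+C\int_{-\infty}^{1+2\log t}|f|+C_J\|f\|_1\big(\delta^J+\delta^{-2}e^{-c_0\nu\delta t}\big).
\]
The choice $\delta=t=\nu^{-1/3}$ shows that $\eta_f\to0$. Uniformity on compact sets follows from the seminorm bound.

For finite $\ell,a$ and $f=h$, the first two terms are $O(\delta^\ell+t^{2a})$, since all moments of $\rho$ of positive order vanish. Take $\delta=\nu^{-\gamma/\ell}$ and $t=\nu^{-\gamma/(2a)}$. Then $\nu\delta t$ is a positive power of $\nu$, which proves the rate. Infinite indices are replaced by large finite ones.

If $\ell=\infty$, the Landau--Kolmogorov inequality $\|h^{(l)}\|_1\le C\|h\|_1^{1-l/J}\|h^{(J)}\|_1^{l/J}$ applies on the half-line $w<\log x$ for every $J>l$. It bounds the integral of $|h^{(l)}|$ there by $Cx^{a'}$ for every $a'<a$. The same argument then applies to $h^{(l)}$.
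\end{proof}

Freeze all frictions except $\xi_j=e^w$. Apply Lemma~\ref{L1} to $\pi H(v,s)=\arg(s-1/z(v))-\alpha_{j+1}(s)$, and let $s\to s_{j-1}$. Dominated convergence gives, almost surely,
\begin{equation}\label{cond}
\Big|\int f(w)\,\phi_j\,dw\Big|\le\pi\eta_f(\nu).
\end{equation}

We now prove (ii). For $j$ of fixed parity, the variables $\phi_j-\langle\phi_j\,|\,\xi_1,\dots,\xi_{j-1}\rangle$ are bounded martingale differences. Equations (\ref{exact}) and (\ref{cond}) and Azuma's inequality give, for each $\lambda$,
\begin{equation}\label{azuma}
{\rm Prob}\big(|\cN(\lambda)-\Phi(\lambda)|>m\eta_h(\nu)+x\sqrt m\big)\le4e^{-cx^2}.
\end{equation}
By Markov's inequality, all $|\log\xi_j|\le N^3$ with probability $1-O(N^{-2})$. On this event $|\cN-\Phi|\le1$ whenever $|\log\lambda|>2N^3$.

Cover the remaining range of $\log\lambda$ by a grid of spacing $N^{-2}$. The first sum in (\ref{Phi}) changes by $O(1)$ across each cell, since $A_{0,b}$ is H\"older-$\frac12$ in $\log\lambda$. The nondecreasing function $W=\sum_j[A_{b_j,b_{j+1}}+{\bf1}_{b_j\le\lambda}]$ has a continuous mean. Add $O(m)$ grid points so that this mean rises by at most $1$ across each cell. Hoeffding's inequality, again split by parity, bounds the rise of $W$ by $C\sqrt{m\log N}$ with probability $1-O(N^{-7})$.

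Take a union bound over the $O(N^5)$ cells, using (\ref{azuma}) with $x=C\sqrt{\log N}$ at the grid points. Monotonicity of $\cN$ then gives the bound for all $\lambda$, with $\eta(\nu)=\eta_h(\nu/2)$. Since $\cN(\lambda_p)=p$, this proves (ii).

For (iii), consider the operators
\[
(\cK_jH)(s)=\big\langle H(T^{\,n_j}_{\lambda\xi}s)\big\rangle
\]
on bounded harmonic functions on $\HH$. Write $\osc H=\sup H-\inf H$. The subtracted term in Lemma~\ref{L1} does not depend on $s$, so
\begin{equation}\label{contract}
\osc\cK_jH\le\eta_h(\nu)\osc H .
\end{equation}
Let $G_j(s)$ be the average of $\phi_j$ over $\xi_j,\xi_{j+1}$ when $s_{j-1}$ is replaced by $s\in\HH$. It is harmonic, and $|G_j|\le\pi\eta_h$. For $i<j$, dominated convergence gives
\begin{equation}\label{chain}
\langle\phi_j\,|\,\xi_1,\dots,\xi_i\rangle=\lim_{s\to s_i}(\cK_{i+1}\cdots\cK_{j-1}G_j)(s).
\end{equation}
Hence $|{\rm Cov}(\phi_i,\phi_j)|\le C\eta_h^{\,j-i-1}$ for $j\ge i+2$.

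For $j=i+1$, view $\phi_i$ as a function of $w=\log\xi_{i+1}$. Its variation is uniformly bounded, because $1/z_{i+1}$ runs once along a semicircle and a half-line. By Helly's theorem the functions $f=h\phi_i$ lie in a compact subset of $L^1$. Thus (\ref{cond}) and Lemma~\ref{L2} give $\langle\phi_i\phi_{i+1}\rangle\to0$ uniformly. Also $\langle\phi_j\rangle\to0$ uniformly.

It remains to find $\langle\phi_j^2\rangle$ for $j<m$. From any sequence with $n\to\infty$, pass to a subsequence on which $s_{j-1}$ converges in law on $\mathbb R\cup\{\infty\}$. This variable is independent of $(\xi_j,\xi_{j+1})$. If segment $j$ is evanescent, then $B(s_j)=z_j^{2n_j}B(s_{j-1})\to0$, so $\phi_j\to0$ in probability. If it propagates, (\ref{phi}) can be written
\[
\phi_j=-\arg\big[1-r\,e^{2in_jk_j}B(s_{j-1})\big],\qquad
r=\frac{z_j^{-1}-z_{j+1}^{-1}}{z_j-z_{j+1}^{-1}},\qquad|B(s_{j-1})|=1 .
\]
The modulus of $r$ is the one in (\ref{var}), since $\cot(k/2)=\sqrt{(b-\lambda)/\lambda}$. By the Riemann--Lebesgue lemma, $e^{2in_jk_j}$ becomes uniform on the circle and independent of the other variables. The circle average of $\phi_j^2$ is $\frac12{\rm Li}_2(|r|^2)$ by Parseval's identity. The limit is the same for every subsequence, which completes the proof of Theorem~\ref{T1}.

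{\bf Spectral distribution:} Let the segment lengths now be independent and identically distributed, independent of the frictions, at least $n$, and of finite mean $\bar n$. Cutting a junction changes $\cN$ by at most $2$. By the subadditive ergodic theorem, $I(\lambda)=\lim_{m\to\infty}\cN(\lambda)/N$ exists almost surely and equals $\lim\langle\cN(\lambda)\rangle/(m\bar n)$. Let $g$ be the density of $b=4/\xi$, and define
\[
S_+(\lambda)=\int_\lambda^\infty\frac{g(b)\,db}{\sqrt{b-\lambda}},\qquad
S_-(\lambda)=\int_0^\lambda\frac{g(b)\,db}{\sqrt{\lambda-b}} .
\]

\begin{theorem}\label{T2}
For every $\lambda>0$,
\begin{equation}\label{ids}
\Big|I(\lambda)-\langle A_{0,b}(\lambda)\rangle-\frac{\langle A_{b,b'}(\lambda)\rangle-{\rm Prob}(b\le\lambda)}{2\bar n}\Big|\le\frac{\eta(\nu)}{\bar n}.
\end{equation}
For a law of type $(\infty,a)$, there is $\nu_0$ such that, wherever $\nu(\lambda)>\nu_0$, the density $P=I'$ exists and
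\begin{equation}\label{dos}
P(\lambda)=\frac{S_+(\lambda)}{\pi\sqrt\lambda}+\frac1{\bar n}\left[\frac{S_+(\lambda)S_-(\lambda)}\pi-\frac{g(\lambda)}2\right]+E(\lambda),
\end{equation}
with $|\lambda^{l+1}E^{(l)}(\lambda)|\le C_{l,\gamma}\,\nu^{-\gamma}/\bar n$ for all $l\ge0$ and $\gamma<\gamma_*$.
\end{theorem}

Equation (\ref{ids}) follows by averaging (\ref{exact}) and using (\ref{cond}). For (\ref{dos}), condition on the lengths and put $\tau=\log\lambda$. In the variables $w_j=\log v_j$, the parameter $\tau$ appears only in the densities $h(w_j-\tau)$. This has two consequences. Every $\tau$-derivative of $G_j$ is $O(\nu^{-\gamma})$, by Lemmas~\ref{L1} and~\ref{L2}. Every derivative of $\cK_i$ annihilates constants, so $\|(\partial_\tau^l\cK_i)H\|_\infty\le C_l\osc H$ for $l\ge1$.

Choose $\nu_0$ with $\eta_h(\nu_0)\le\frac12$, and differentiate $\cK_1\cdots\cK_{j-1}G_j$ a total of $l$ times. There are at most $(j-i+1)^l$ terms whose leftmost differentiated factor is $\cK_i$. In each of them, at least $j-i-l$ undifferentiated operators stand to the right of $\cK_i$. Each of these halves the oscillation, by (\ref{contract}). The operators to the left do not increase the supremum norm. Adding the term in which only $G_j$ is differentiated, and using (\ref{chain}), we obtain
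\[
|\partial_\tau^l\langle\phi_j\rangle|\le C\nu^{-\gamma}\sum_{q\ge0}(q+1)^l2^{-q}\le C_{l,\gamma}\,\nu^{-\gamma}.
\]
Thus $\langle\cN-\Phi\rangle/m$ obeys these bounds for every $l$, uniformly in $m$. By the Arzel\`a--Ascoli theorem its limit is smooth and obeys them too. Finally, $\langle A_{0,b}\rangle'=S_+/(\pi\sqrt\lambda)$ and $\langle A_{b,b'}\rangle'=2S_+S_-/\pi$. This proves Theorem~\ref{T2}.

The first term of (\ref{dos}) is the distribution given in Ref.~\cite{Ashwin}. The second term survives as $N\to\infty$. We give three examples, at fixed $\lambda$.

(i) If $\xi$ is uniform on $(0,1)$, then $g(b)=4/b^2$ for $b>4$. The junction term vanishes for $\lambda<4$. For $\lambda>4$, put $y=\sqrt{1-4/\lambda}$. Then $S_+=2\pi\lambda^{-3/2}$ and $S_-=4\lambda^{-3/2}[y/(1-y^2)+\operatorname{artanh}y]$. Integration gives, for every $\gamma<2/3$,
\begin{equation}
I(\lambda)=1-\frac2\lambda+\frac{y(1-y)^2-(1-y^2)^2\operatorname{artanh}y}{4\bar n}+O(n^{-1-\gamma}).
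\end{equation}

(ii) If $\xi$ is $\chi^2(d)$, then (\ref{dos}) holds with $E=O(n^{-1-\gamma})$ for every $\gamma<d$.

(iii) If the mobility is exponential, with $g(b)=e^{-b}$, then
\begin{equation}
P(\lambda)=\frac{e^{-\lambda}}{\sqrt{\pi\lambda}}+\frac1{\bar n}\Big[e^{-2\lambda}\operatorname{erfi}\sqrt\lambda-\frac{e^{-\lambda}}2\Big]+O(n^{-\infty}),
\end{equation}
where $O(n^{-\infty})$ means $O(n^{-J})$ for every $J$.

{\bf Banded matrices and networks:} The termination of the expansion is not special to tridiagonal matrices. Let ${\bf L}\ge0$ be any translation-invariant Hermitian matrix on $\mathbb Z^D$ with finite range $R\ge1$ in the maximum norm. This includes chains with bending stiffness and Gaussian networks. Tile $\mathbb Z^D$ by cubes $\mathcal C_j$ of side $n$. Give them independent frictions with a common smooth density $P_\xi$, compactly supported in $(0,\infty)$. Let $P_n$ be the limiting spectral distribution of ${\bf M}={\bf\Xi}^{-1}{\bf L}$ on large boxes. Its moments are $n^{-D}\sum_{x\in\mathcal C_0}\langle[{\bf M}^p]_{xx}\rangle$.

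\begin{theorem}\label{T3}
There are smooth functions $p_0,\dots,p_D$ on $(0,\infty)$ with the following property. On each compact subinterval, $P_n$ has a smooth density for large $n$, and
\begin{equation}
P_n(\lambda)=p_0(\lambda)+\frac{p_1(\lambda)}n+\dots+\frac{p_D(\lambda)}{n^D}+O(n^{-\infty}),
\end{equation}
uniformly and together with every derivative.
\end{theorem}

Expansions of this kind are known for traces of smooth test functions on large boxes~\cite{Dietlein}. To obtain one pointwise, we first show that on compact intervals
\begin{equation}\label{apriori}
\|P_n\|_{C^l}\le C_l\,n^{c_D}\qquad(n\ge n_0),
\end{equation}
where $c_D$ and $n_0$ do not depend on $l$. We combine a walk expansion, in the spirit of Ref.~\cite{CFS}, with almost analytic extensions~\cite{HS}.

Extend $P_\xi$ to $\tilde P\in C_c^\infty(\mathbb C)$ so that $\bar\partial\tilde P$ vanishes to infinite order on $\mathbb R$. Let $\mu_\lambda$ be the image under $v\mapsto\lambda v$ of the complex measure $2i\,\bar\partial\tilde P\,d^2v$ on $\HH$. By Stokes' theorem, $\langle F(\lambda\xi)\rangle=\int F\,d\mu_\lambda$ for $F$ holomorphic near $\overline\HH$. In particular $\mu_\lambda$ has mass $1$. Locally uniformly in $\lambda$,
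\begin{equation}\label{flat}
\int(\im v)^{-J}\,d|\partial_\lambda^l\mu_\lambda|<\infty\qquad\text{for all }J,l\ge0 .
\end{equation}

For a finite set of cubes $Y\ni0$ and $v_j\in\HH$, let ${\bf L}_Y$ be the restriction of ${\bf L}$ to these cubes, and put
\[
F_Y=v_0\sum_{x\in\mathcal C_0}[({\bf L}_Y-{\bf V})^{-1}]_{xx},\qquad
f_X=\sum_{0\in Y\subset X}(-1)^{|X\setminus Y|}F_Y .
\]
Then $F_Y=\sum_{0\in X\subset Y}f_X$. For $n\ge2R$ only touching cubes are coupled. Since $F_Y$ depends only on the component of $0$ in $Y$, we have $f_X=0$ unless $X$ is connected.

In a finite box, differentiate $-\pi^{-1}\im\Tr\log({\bf L}-\lambda{\bf\Xi}-it)$ in $\lambda$, average using $\mu_\lambda$, and let $t\downarrow0$. This is justified by (\ref{flat}), because a diagonal resolvent entry in $\mathcal C_j$ is at most $1/\im v_j$ in modulus. Letting the box grow gives
\begin{equation}\label{cluster}
P_n(\lambda)=\frac1{\pi\lambda n^D}\im\sum_{X\ni0}\int f_X\,d\mu_\lambda^{\otimes X},
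\end{equation}
provided that the series converges absolutely and uniformly. We now prove that it does.

Put $\varepsilon=n^{-1/3}$ and $\sigma=(1+\|{\bf L}\|^2)/\varepsilon$. Call a cube {\it bad} if $\im v_j<\varepsilon$, and let ${\bf Q}$ project onto the other cubes. Split
\[
{\bf L}_Y-{\bf V}={\bf T}+{\bf K},\qquad{\bf K}={\bf Q}({\bf L}_Y+i\sigma){\bf Q}.
\]
Then ${\bf W}=-\im{\bf T}=\im{\bf V}+\sigma{\bf Q}$ is positive and diagonal. The matrix ${\bf W}^{-1/2}{\bf T}{\bf W}^{-1/2}$ equals a Hermitian matrix minus $i$, and $\|{\bf K}\|\le\sigma+\varepsilon/2$. Hence
\[
\|{\bf W}^{1/2}{\bf T}^{-1}{\bf W}^{1/2}\|\le1,\qquad
\|{\bf W}^{-1/2}{\bf K}{\bf W}^{-1/2}\|\le q:=\frac{\sigma+\varepsilon/2}{\sigma+\varepsilon}\le1-cn^{-2/3}.
\]
The resolvent is therefore $\sum_{r\ge0}(-{\bf T}^{-1}{\bf K})^r{\bf T}^{-1}$. The diagonal entries of its $r$th term on $\mathcal C_0$ are at most $q^r/\im v_0$ in modulus. Each is a sum over closed walks with $r$ steps of ${\bf K}$.

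Let $X$ contain $\beta$ bad cubes. Let $X^\circ$ consist of the cubes of $X\setminus\{0\}$ that are not bad and touch no bad cube. Then $|X^\circ|\ge|X|-1-3^D\beta$. Within distance $n-R$ of a cube of $X^\circ$, the rows and columns of ${\bf T}$ have no off-diagonal entries. Removing such a cube from $Y$ thus deletes the walks that visit it and changes no other weight. It follows that only walks visiting every cube of $X^\circ$ survive in $f_X$.

At least $2^{-D}|X^\circ|$ of these cubes are pairwise non-touching. Going from one to another takes at least $n/(2R)$ steps of ${\bf K}$. So only $r\ge(2^{-D}|X^\circ|-1)n/(2R)$ contributes, and for large $n$,
\[
|f_X|\le C\,2^{|X|}\,\frac{n^{D+1+2^D-|X^\circ|}}{\im v_0}
\le C\,n^{D+2+2^D}\Big(\frac2n\Big)^{|X|}\frac{n^{3^D\beta}}{\im v_0}.
\]
On a bad cube $n<(\im v_j)^{-3}$. By (\ref{flat}), integrating the last factor costs only a constant for each cube. Moreover, $l$ derivatives in $\lambda$ act on at most $l$ of the measures. With $c_D=D+2+2^D$, this gives
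\[
\Big|\partial_\lambda^l\int f_X\,d\mu_\lambda^{\otimes X}\Big|\le C_l\,|X|^l\,n^{c_D}(C/n)^{|X|},
\]
where $C$ does not depend on $l$. The number of connected sets containing $0$ grows at most exponentially with their size. This proves (\ref{cluster}) and (\ref{apriori}).

Next, $\langle[{\bf M}^p]_{xx}\rangle$ depends only on the positions of the cube walls within distance $pR$ of $x$. For $n>2pR$, each coordinate of $x$ has $n-2pR$ values that see no wall. Its other $2pR$ values each see one wall, at offsets independent of $n$. Hence the $p$th moment of $n^DP_n$ is a polynomial in $n$ of degree at most $D$. If $\Delta$ is the forward difference in $n$, the signed measure
\[
\omega_n=\Delta^{D+1}(n^DP_n)
\]
therefore annihilates all polynomials of degree below $n/(2R)$. It has total variation $O(n^D)$, and its support lies in a fixed compact interval.

Choose $\varrho\in C_c^\infty(\mathbb R)$ with integral $1$ and vanishing moments of orders $1,\dots,J$, and rescale it to width $\delta=n^{-1/2}$. On our interval, (\ref{apriori}) and Taylor's theorem give
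\[
|\omega_n^{(l)}-\omega_n*\varrho_\delta^{(l)}|\le Cn^{D+c_D-J/2}.
\]
By Jackson's theorem, $\varrho_\delta^{(l)}(\lambda-\cdot)$ is within $Cn^{-J}\delta^{-l-1-J}$ of a polynomial of degree below $n/(2R)$, uniformly on the support of $\omega_n$. So
\[
|\omega_n*\varrho_\delta^{(l)}|\le Cn^{D+(l+1-J)/2}.
\]
Since $J$ is arbitrary, $\omega_n=O(n^{-\infty})$ in $C^l$. Summing $D+1$ times from $n=\infty$ shows that $n^DP_n$ is a polynomial in $n$ of degree at most $D$, up to $O(n^{-\infty})$ in $C^l$. Its coefficients are unique, so they depend neither on $l$ nor on the interval. This proves Theorem~\ref{T3}.

We have located the eigenvalues of the rstq-T matrix by a sum of arcsine laws and determined the size of the fluctuations about it. For the random Rouse block copolymer with $\gamma_*=\infty$, two closed-form terms give the spectral density to all orders in the inverse segment length. Our estimates require a friction law with a density. They also give no gain over $O(m)$ for the slowest modes, $\lambda\lesssim n^{-2}$, whose wavelength exceeds a segment. The exact identity (\ref{exact}) holds without either restriction.

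\end{document}
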